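# Non-existence of terminating sequent calculi for modal logics KT, K4, S4, and S5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts' construction of uniform interpolants needs a sequent calculus in which backward proof search terminates. It is known that K4 and S4 have no such calculus with semi-analytic rules. We remove this restriction, and assume only that rules inspect formulas to a bounded depth and need no fresh propositional variables. We prove that: (1) among the fifteen logics of the modal cube, only K and KD have a terminating calculus, even if hypersequents, nested sequents or labelled sequents are allowed; (2) the intuitionistic modal logics iKT, iK4 and iS4 have none; and (3) an extension of K4 with a terminating calculus of ordinary sequents proves an axiom that bounds the clusters of its frames. These results already hold for a weak form of termination, the soundness of infinite derivations. For that form, and for logics with the finite model property, bounded clusters are also sufficient.

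## 1 Introduction

A sequent calculus is terminating if its rules, read from conclusion to premises, cannot be applied forever. Such a calculus supports definitions by recursion on proof search. This is how Pitts [19] obtained uniform interpolants for intuitionistic logic from Dyckhoff's calculus [5], and how Bílková [3] obtained them for several modal logics. Férée, van der Giessen, van Gool and Shillito [6] mechanised the method for K and GL and extended it to iSL. They identify terminating proof search as its key ingredient, and propose a general treatment of well-behaved calculi.

It is therefore natural to ask which logics have a terminating calculus at all. This is an instance of the existence problem of universal proof theory [1]. The strongest negative answers so far pass through uniform interpolation. Iemhoff [14,15] showed that terminating calculi of a certain form yield uniform interpolants, and Akbar Tabatabai and Jalali [1] extended this to semi-analytic calculi. Since K4 and S4 lack uniform interpolation [3,9], they have no terminating semi-analytic calculus. The same holds for iK4 and iS4 [16]; see [10] for a survey. A related limitative result, on cut elimination for S5, is due to Lellmann and Pattinson [18].

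The route through interpolation has two limits. It depends on the form of the rules, each of which has one principal formula or belongs to a short list of modal rules. It also says nothing about logics such as KT, KB and S5, which do have uniform interpolation [17]. Meanwhile, terminating proof search for K4 and S4 has been obtained with histories [12], with marks and indices [2], and with specially designed decreasing calculi [8,13]. The results above leave open whether ordinary schematic rules, chosen cleverly enough, could do the same.

In this article we show that they cannot. We allow any number of rules, any number of principal formulas, arbitrary premises, and sequents shaped as arbitrary graphs. Section 2 describes this setting and reduces the problem to a construction on Kripke models. Section 3 carries out the construction for reflexive and symmetric logics, and Section 4 for transitive and Euclidean ones. Together they show that K and KD are the only logics of the modal cube with a terminating calculus. Section 5 treats all normal extensions of K4, and gives an exact criterion for those with the finite model property.

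The idea is as follows. We choose a satisfiable formula $\beta$ describing a configuration that is too large for the rules to see. Consider a sequent that can only be refuted in models containing this configuration. By altering its deeply nested subformulas near $\beta$, we turn it into a valid sequent. The last rule in a derivation of that sequent also applies to the original one, and its premises are again of the same kind. Repeating this gives an infinite derivation of $\neg\beta$. Shamkanov [20] proved that infinite derivations in the standard calculus for K4 yield Löb's axiom. Our results show that a phenomenon of this kind occurs in every calculus.

## 2 Sequent calculi and termination

Formulas are built from variables and $\bot$ using $\wedge,\vee,\to,\Box$. We put $\neg\varphi:=\varphi\to\bot$, $\top:=\neg\bot$, $\Diamond\varphi:=\neg\Box\neg\varphi$ and $\Box^{\le k}\varphi:=\varphi\wedge\Box\varphi\wedge\dots\wedge\Box^k\varphi$. The *depth* of a subformula occurrence is the number of connectives above it. The *height* of a formula is the largest such depth. A *$P$-formula* has all its variables in $P$. For $x\subseteq P$, we write $\hat x$ for the conjunction of the variables in $x$ and the negations of those in $P\setminus x$.

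A *model* is a poset $(W,\le)$ with a persistent valuation and a relation $R$ such that $w\le v\,R\,u$ implies $wRu$. The propositional connectives are read intuitionistically, and $\Box$ is read along $R$. We say that $w$ *sees* $v$ if $wRv$. A model is *classical* if $\le$ is equality.

Each logic $L$ below comes with a class $\mathcal C_L$ of models, for which it is sound and complete.

- The fifteen logics of the *modal cube* correspond to classical models in which $R$ has some combination of seriality, reflexivity, symmetry, transitivity and Euclideanness.
- The box-only intuitionistic logics iKT, iK4 and iS4 correspond to all models in which $R$ is reflexive, transitive, or both, respectively [4].
- In Section 5, $L$ is any normal extension of K4. There $\mathcal C_L$ consists of the transitive classical models in which all theorems of $L$ hold everywhere.

Each class is closed under redefining the valuation by a substitution.

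### 2.1 Sequent calculi

**Definition 1.** A *shape* consists of finitely many nodes, some $\le$-edges and $R$-edges between them, and a finite list of slots. Each slot is attached to a node and marked left or right. A *sequent* is a shape with a formula in each slot. A model *refutes* a sequent if some edge-preserving map from nodes to worlds makes the left formulas true and the right formulas false at their nodes. A sequent is *valid* if no model in $\mathcal C_L$ refutes it.

A *format* is a set of shapes, at least one of which has a single slot, on the right. We write $\Rightarrow\varphi$ for a sequent of that shape.

*Ordinary* sequents $\Gamma\Rightarrow\Delta$ have one node and no edges. Nested sequents are trees, and labelled sequents are arbitrary graphs. A hypersequent is an empty node with an $R$-edge to each component.

**Definition 2.** A *rule* consists of finitely many premises and a conclusion. These are sequents whose formulas may contain *metavariables* as well as variables. An *instance* is obtained by substituting formulas for the metavariables. A *calculus* is any set of rules. It is a calculus *for $L$*, in a given format, if it derives exactly the valid sequents of that format. It is *bounded*, of *depth* $d$, if:

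- **(B1)** every formula in the conclusion of a rule has height at most $d$;
- **(B2)** if a variable occurs in a rule but not in its conclusion, then replacing it by $\bot$ gives a rule of the calculus.

*Remark 1.* Take any finite calculus presented by the usual rule schemata, in which atom variables of the premises also occur in the conclusion. It becomes a bounded calculus once we expand contexts such as $\Gamma$ or $\Box\Gamma$ into lists, instantiate the atom variables, and include all reorderings. For set-based sequents we also include repetitions.

Repeated metavariables are allowed, and so are metavariables that occur only in the premises, as in cut. Side conditions and rule priorities may depend on the shape and on boundedly many top levels of the formulas; they are absorbed by splitting rules into cases.

The definition excludes rules that require fresh propositional variables, and rules that inspect formulas at unbounded depth. In particular, a rule cannot test that an arbitrary formula is absent. The definition also requires completeness for all sequents of the format, including any marked ones. By our results, each of the procedures [2,8,12,13] must depart from this setting in some way.

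### 2.2 Termination

**Definition 3.** A *backward sequence* is a sequence of sequents in which each is the conclusion of a rule instance that has the next as a premise. A calculus is *terminating* if all backward sequences are finite. An *$\infty$-derivation* is a derivation whose branches may be infinite. A calculus is *weakly terminating* if every sequent with an $\infty$-derivation is derivable.

*Remark 2.* An $\infty$-derivation of an underivable sequent has an infinite branch of underivable sequents. So a calculus is weakly terminating as soon as it has no infinite backward sequence of underivable sequents. This covers every loop-check that only stops the search at derivable sequents. It therefore covers all three calculi in [6], including the one for GL, where the check is for an identity between boxed formulas.

### 2.3 Skeletons

Fix $d$. The *skeleton* $S^\circ$ of a sequent or formula $S$ is obtained by replacing the subformula occurrences $t_1,\dots,t_k$ at depth exactly $d$ by distinct metavariables $z_1,\dots,z_k$. Thus $S=S^\circ[\bar t]$. In a sequent, $z_i$ is *positive* if it occurs positively in a left formula or negatively in a right formula. Otherwise it is *negative*. For a formula $\gamma$, put

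$$
t_i^\gamma:=\begin{cases}\gamma\wedge t_i&\text{if } z_i\text{ is positive},\\ \gamma\to t_i&\text{if } z_i\text{ is negative},\end{cases}
\qquad\qquad S^\gamma:=S^\circ[\bar t^{\,\gamma}].
$$

Let $\mathcal K_\beta$ be the class of models in $\mathcal C_L$ in which no world forces $\beta$. A sequent is *$\beta$-valid* if no model in $\mathcal K_\beta$ refutes it. Note that $\Rightarrow\neg\beta$ is $\beta$-valid.

**Lemma 1.** *Let $G$ be a bounded calculus of depth $d$ for $L$, and let $\beta$ be a $P$-formula. Suppose that for every $\beta$-valid $P$-sequent $S$ there is a formula $\gamma=\Box^{\le m}\neg\beta$ such that $S^\gamma$ is valid. Then $\Rightarrow\neg\beta$ has an $\infty$-derivation in $G$.*

*Proof.* It suffices to show that every $\beta$-valid $P$-sequent $S$ is the conclusion of a rule instance whose premises are $\beta$-valid $P$-sequents.

We first remove all accidental equalities between deep subformulas. Put $T_0:=\top$ and $T_{j+1}:=\bot\to T_j$. Let $e$ exceed $d$ and the heights of all $t_i^\gamma$, and define

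$$s_i:=T_{e+i}\to t_i^\gamma,\qquad S':=S^\circ[\bar s].$$

The sequent $S'$ is equivalent to $S^\gamma$, so it is valid.

We claim that each $s_i$ occurs only once in $S'$. It cannot occur inside any $t_j^\gamma$, whose height is too small. It cannot occur inside any $T_{e+j}$, where all antecedents are $\bot$. It differs from $s_j$ for $j\ne i$. Finally, suppose it occurs at depth less than $d$. Then its antecedent either has height less than $d$ or contains some $s_j$, and neither is true of $T_{e+i}$.

Let $C_1,\dots,C_r\,/\,C$ be the last rule in a derivation of $S'$, applied with a substitution $\tau$, so that $C[\tau]=S'$. The premises $C_j[\tau]$ are valid. Replace all variables outside $P$ by $\bot$, both in the rule and in $\tau$. This does not affect $C$ or $S'$, it keeps the premises valid, and by (B2) the result is still a rule of $G$. So we may assume that only variables from $P$ occur.

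By (B1), each occurrence of a metavariable $y$ in $C$ determines a subformula of $S^\circ$, namely the one in the same position. Any two occurrences of $y$ determine the same subformula. Indeed, both subformulas become $\tau(y)$ when $\bar s$ is substituted. If one of them contains some $z_i$, then the two positions coincide, because $s_i$ occurs only once. Otherwise both are equal to $\tau(y)$.

Call this subformula $\tau^\circ(y)$. Since $S'$ has only compound formulas at depth $d$, the sequent $C$ has only metavariables there. Hence $C[\tau^\circ]=S^\circ$. Put $\tau'(y):=\tau^\circ(y)[\bar t]$ if $y$ occurs in $C$, and $\tau'(y):=\tau(y)$ otherwise. Then $C[\tau']=S$.

In a model from $\mathcal K_\beta$, the formula $\gamma$ holds everywhere, so $s_i$ and $t_i$ are equivalent. Each $C_j[\tau']$ is therefore equivalent there to $C_j[\tau]$, and so is $\beta$-valid. ∎

To verify the hypothesis of Lemma 1, we will turn a model $M$ refuting $S^\gamma$ into a model $N\in\mathcal K_\beta$ refuting $S$. The next lemma lets us concentrate on the skeleton.

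**Lemma 2.** *Let $\pi:N\to M$ be an order-preserving map between models such that:*

- *(a) if $\pi(u)\le v$ and $v\Vdash\gamma$, then $v=\pi(u')$ for some $u'\ge u$;*
- *(b) if $\pi(u)\Vdash\gamma$, then $u$ and $\pi(u)$ agree on every $t_i$.*

*Interpret $z_i$ in $M$ as $t_i^\gamma$, and let $z_i$ hold at $u\in N$ iff it holds at $\pi(u)$. If $N$ refutes $S^\circ$ under this interpretation, then $N$ refutes $S$.*

*Proof.* If $z_i$ is positive and holds at $u$, then $\pi(u)\Vdash\gamma\wedge t_i$, so $u\Vdash t_i$ by (b). Suppose that $z_i$ is negative and $u\Vdash t_i$. By (a), (b) and persistence, every $v\ge\pi(u)$ that forces $\gamma$ also forces $t_i$. So $z_i$ holds at $u$. As each $z_i$ occurs once, monotonicity shows that replacing $z_i$ by $t_i$ keeps left formulas true and right formulas false. ∎

## 3 Reflexive and symmetric logics

We begin with the simplest case, which needs only one variable. A reflexive or symmetric edge can be unfolded into a path that is longer than the rules can see.

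**Theorem 1.** *Let $L$ be one of KT, KB, KDB, KTB and iKT. No bounded calculus for $L$, in any format, is weakly terminating.*

*Proof.* Let the calculus have depth $d$. Put $P:=\{p\}$ and

$$\beta:=\Diamond\top\wedge\Box^{\le d+2}p .$$

A single reflexive world satisfying $p$ refutes $\Rightarrow\neg\beta$. So it suffices to verify the hypothesis of Lemma 1.

Let $S$ be a $\beta$-valid $P$-sequent. Let $m$ bound the modal depths of the $t_i$, and put $\gamma:=\Box^{\le m}\neg\beta$. Suppose that $M\in\mathcal C_L$ refutes $S^\gamma$ via a map $h$. Some world $b$ of $M$ forces $\beta$, since otherwise $M$ would lie in $\mathcal K_\beta$ and refute $S$.

*The model $N$.* Its worlds are the pairs $(w,j)$ with $w\in M$ and $0\le j\le d$, together with a new world $*$. Each layer $j$ carries the order and valuation of $M$. The world $*$ is $\le$-related only to itself and satisfies no variable. The $R$-edges are:

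- $(w,j)\,R\,(v,j')$ whenever $wRv$ and $|j-j'|\le1$;
- $(w,d)\,R\,*$ whenever $w\nVdash\neg\beta$, together with the converse edge if $L$ is a symmetric logic;
- $*\,R\,*$.

The set of worlds not forcing $\neg\beta$ is downward closed, so $N$ is a model. Reflexivity, seriality and symmetry are preserved as required. Hence $N\in\mathcal C_L$.

*No world of $N$ forces $\beta$.* This is clear for $*$. Suppose that $(w,j)\Vdash\beta$. Paths from $w$ lift to layer $j$, so $w\Vdash\Box^{\le d+2}p$. Also $w\Vdash\Diamond\top$. This is immediate in the reflexive cases. In the other cases, which are classical, a world without successors forces $\neg\beta$, so its copies have no successors either. Hence $w\Vdash\beta$.

Now $(w,j)$ reaches $(w,d)$ in at most $d+1$ steps. For this we use the loop at $w$, or go back and forth between $w$ and a neighbour. One more step leads to $*$, where $p$ fails. This contradicts $(w,j)\Vdash\beta$.

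*$N$ refutes $S$.* Put $\pi(w,j):=w$ and $\pi(*):=b$. Condition (a) of Lemma 2 is clear on each layer. Both conditions are vacuous at $*$, as no world above $b$ forces $\gamma$.

Copies of worlds forcing $\neg\beta$ do not see $*$. By induction on formulas, if $w\Vdash\Box^{\le k}\neg\beta$, then $(w,j)$ and $w$ agree on all formulas of modal depth at most $k$. Taking $k=m$ gives (b).

Interpret the $z_i$ as in Lemma 2. Worlds in layers below $d$ do not see $*$, and an edge changes the layer by at most one. By induction, a subformula of $S^\circ$ of modal depth at most $d-j$ has the same value at $(w,j)$ as at $w$. So $N$ refutes $S^\circ$ via $a\mapsto(h(a),0)$. By Lemma 2 it refutes $S$, contradicting $\beta$-validity. ∎

## 4 Transitive and Euclidean logics

Unfolding is not available in transitive models. Instead we use the fact that each formula in a skeleton displays only boundedly many variables. It cannot notice that one valuation is missing from a large cluster.

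**Theorem 2.** *Let $L$ be one of K4, KD4, S4, K5, KD5, K45, KD45, KB5, S5, iK4 and iS4. No bounded calculus for $L$, in any format, is weakly terminating.*

*Proof.* Let the calculus have depth $d$, and let $P$ consist of $2^d+1$ variables. Every formula in a skeleton then omits some variable of $P$. Let $X$ be the set of non-empty subsets of $P$, and put

$$\xi:=\bigvee_{x\in X}\hat x\ \wedge\bigwedge_{x\in X}\Diamond\hat x,\qquad \beta:=\Box^{\le2}\xi,\qquad\gamma:=\Box^{\le2}\neg\beta .$$

The classical model with set of worlds $X$, universal relation $R$ and the obvious valuation refutes $\Rightarrow\neg\beta$. Again it suffices to verify the hypothesis of Lemma 1.

*Core worlds.* Say that $v$ is *reachable* from $w$ if a possibly empty path of $\le$-steps and $R$-steps leads from $w$ to $v$. In a model from $\mathcal C_L$, every such path can be shortened to at most two $R$-steps followed by one $\le$-step. This holds by transitivity, or because $R^3\subseteq R^2$ for Euclidean $R$.

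Call a world *core* if it forces $\beta$. Thus $w$ is core iff $\xi$ holds at all worlds reachable from $w$. Likewise, $w\Vdash\gamma$ iff no core world is reachable from $w$. Worlds reachable from a core world are core.

The valuation of a core world, restricted to $P$, belongs to $X$ and is shared by all its $\le$-successors. Call a world *full* if, for each $x\in X$, it sees a core world with valuation $x$. Every core world $c$ is full. Indeed, $c\Vdash\Diamond\hat x$ gives $c\,R\,v\le v'$ with $v'\Vdash\hat x$, and the core world $v$ has the same valuation as $v'$.

*The model $N$.* Let $S$ be a $\beta$-valid $P$-sequent, and suppose that $M\in\mathcal C_L$ refutes $S^\gamma$. For each core world $c$, add to $M$ a *twin* $c'$. It satisfies no variable and is $\le$-related only to itself. Put $\pi(c'):=c$, and let $\pi$ be the identity on the old worlds. Define

$$u\,R_N\,v\quad\text{iff}\quad \pi(u)\,R\,\pi(v),\text{ and } v\text{ is old or }\pi(u)\text{ is full}.$$

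If $R$ is transitive, every world that sees a core world is full. Then $u\,R_N\,v$ just means $\pi(u)\,R\,\pi(v)$, and all the frame conditions are inherited.

The remaining logics are K5 and KD5. Seriality is clearly inherited. Suppose that $u\,R_N\,v$ and $u\,R_N\,v'$, so that $\pi(v)\,R\,\pi(v')$. If $v'$ is a twin, then $\pi(u)$ is full. By Euclideanness $\pi(v)$ is full too. In either case $v\,R_N\,v'$. Hence $N\in\mathcal C_L$.

*No world of $N$ forces $\beta$.* Twins falsify $\xi$. Let $w$ be an old world. If a core world of $M$ is reachable from $w$, then in $N$ a twin is reachable from $w$, so $w\nVdash\beta$. Otherwise $w$ generates the same submodel in $N$ as in $M$, where it is not core.

*$N$ refutes $S$.* A world of $M$ forcing $\gamma$ generates the same submodel in $N$, and it is not above any core world. This gives (a) and (b) of Lemma 2. Interpret the $z_i$ as in that lemma. Since $\gamma$ fails on the core, each $z_i$ is constant there: false if it is positive, and true if it is negative.

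Let $\theta$ be a formula of $S^\circ$, and let $q\in P$ be a variable that it omits. Define a relation $Z$ between $N$ and $M$ as follows. It relates each old world to itself. It also relates $u$ to $c$ whenever $\pi(u)$ and $c$ are core and $u,c$ agree on $P\setminus\{q\}$.

The relation $Z$ preserves the $z_i$ and the variables in $P\setminus\{q\}$. We check that it is a bisimulation for $\le$ and $R$. For pairs of the second kind, a $\le$-step on either side stays within the core or the twins and does not change the valuation. An $R$-step can be matched because $\pi(u)$ and $c$ are both full; a step to a twin is matched by a step to a core world with valuation $\{q\}$. For pairs of the first kind, only steps to twins need attention. These start at full worlds, so they are matched in the same way.

Thus every formula of $S^\circ$ has the same value in $N$ as in $M$ at every old world. So $N$ refutes $S^\circ$, and hence $S$. This contradicts $\beta$-validity. ∎

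The standard contraction-free calculi for K and KD are finite and terminating [14]. Theorems 1 and 2 cover the other thirteen logics of the cube, so we obtain a classification.

**Corollary 1.** *For a logic $L$ of the modal cube, the following are equivalent.*

1. *$L$ has a weakly terminating bounded calculus in some format.*
2. *$L$ has a terminating calculus of ordinary sequents, given by finitely many schemata as in Remark 1.*
3. *$L$ is K or KD.*

*Remark 3.* Ten of the thirteen excluded logics have uniform interpolation [17]. Conversely, for unrestricted rules, termination does not imply even Craig interpolation. So the interpolation method could not have been extended to arbitrary rules.

For an example, take the logic of frames in which each world has at most three successors. Add to the calculus for K the rule with conclusion $\Gamma\Rightarrow\Box\varphi_1,\dots,\Box\varphi_4,\Delta$ and six premises, each merging one pair $\Box\varphi_i,\Box\varphi_j$ into $\Box(\varphi_i\vee\varphi_j)$. The rule is sound by the pigeonhole principle, and it is invertible. It decreases the size of the sequent if $\Box$ is counted twice. Once at most three boxed formulas remain on the right, the completeness argument for K applies. But the theorem

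$$\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q)\ \to\ \neg\big(\Diamond(\neg p\wedge r)\wedge\Diamond(\neg p\wedge\neg r)\big)$$

has no interpolant. A root with dead-end successors satisfying $p,p,\neg p$ is $p$-bisimilar to one with dead-end successors satisfying $p,\neg p,\neg p$.

## 5 Extensions of K4

We now consider an arbitrary normal extension $L$ of K4, which need not be Kripke complete. In this section all models are classical and all sequents are ordinary.

### 5.1 Termination bounds the clusters

Let $x$ range over the subsets of $\{p_1,\dots,p_n\}$, and put

$$\beta_n:=r\wedge\Box^{\le1}\Big(r\to\bigwedge_x\Diamond(r\wedge\hat x)\Big).$$

This formula is satisfiable on any transitive frame with a cluster of at least $2^n$ worlds, or with an infinite strictly ascending chain. To see this, make $r$ true exactly on the cluster or chain, and let every valuation occur cofinally in it. Thus $\neg\beta_n$ is an axiom in the spirit of Goldblatt's generalisations of the Löb and Grzegorczyk axioms [11].

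**Theorem 3.** *If $L\supseteq\mathsf{K4}$ has a weakly terminating bounded calculus of depth $d$, then $\neg\beta_n\in L$ for $n=2^d+1$.*

*Proof.* We apply Lemma 1 with $P:=\{r,p_1,\dots,p_n\}$, $\beta:=\beta_n$ and $\gamma:=\Box^{\le1}\neg\beta$. Let $S$ be a $\beta$-valid $P$-sequent, and suppose that $M\in\mathcal C_L$ refutes $S^\gamma$ at $w$. We cannot add worlds while staying in $\mathcal C_L$, so we change the valuation instead. Below, "valuation" refers to $p_1,\dots,p_n$.

*Stable worlds.* Let $\Sigma$ be the set of boxed subformulas of $S^\gamma$. Call $u$ *stable* if it satisfies $\beta$ and agrees on $\Sigma$ with every $r$-world that it sees. By transitivity, stability is defined by the formula

$$\beta\wedge\bigwedge_{\Box\chi\in\Sigma}\big(\Diamond(r\wedge\Box\chi)\to\Box\chi\big).$$

An $r$-world seen by a $\beta$-world is a $\beta$-world, and an $r$-world seen by a stable world is stable. So a stable world sees stable worlds with every valuation. Moreover, every $\beta$-world sees a stable world: among the $r$-worlds that it sees, take one satisfying a maximal subset of $\Sigma$.

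*The model $N$.* Choose a valuation $y$ different from that of $w$. Call a world *changed* if it is stable and has valuation $y$. Obtain $N$ by reversing the value of $p_1$ at the changed worlds. This is a definable change, so $N\in\mathcal C_L$.

No stable world of $M$ has valuation $y$ in $N$. Hence a world that is or sees a stable world of $M$ falsifies $\beta$ in $N$. Any other world generates the same submodel in $N$ as in $M$, where it falsifies $\beta$. So $N\in\mathcal K_\beta$. Worlds satisfying $\gamma$ in $M$ also generate the same submodel in $N$. Thus Lemma 2 applies with $\pi$ the identity. As before, each $z_i$ is constant on the stable worlds.

*$N$ refutes $S$.* Let $\theta$ be a formula of $S^\circ$, and let $p_j$ be a variable that it omits. We show by induction that every boxed subformula $\Box\chi$ of $\theta$ has the same value in $M$ and $N$ at all worlds. By the induction hypothesis, $\chi$ has the same value in both models at unchanged worlds.

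Let $u$ be changed. It sees a stable world $u_1$ whose valuation is $y$ with $p_1$ reversed. It also sees a stable world $u_2$ whose valuation is $y$ with $p_j$ reversed. Both are unchanged. They agree with $u$ on $r$, on the $z_i$, and on the boxed subformulas of $\chi$. So the value of $\chi$ at $u$ in $N$ equals its value at $u_1$. Its value at $u$ in $M$ equals its value at $u_2$. Every world that sees $u$ also sees $u_1$ and $u_2$, and the claim for $\Box\chi$ follows.

As $w$ is unchanged, $N$ refutes $S^\circ$ at $w$. Hence it refutes $S$, a contradiction. ∎

**Corollary 2.** *No logic between K4 and S5 has a weakly terminating bounded calculus of ordinary sequents.*

### 5.2 Describing finite models

We now show that large clusters are the only obstacle. Fix a logic $L\supseteq\mathsf{K4}$ with the finite model property, and suppose that the clusters in its finite frames have at most $n$ worlds.

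A *test model* is a model $M$ on a finite frame for $L$ such that distinct worlds satisfy different formulas, and the set $P(M)$ of variables true somewhere is finite. Every non-theorem $\varphi$ fails in a test model with $P(M)\subseteq\mathrm{Vars}(\varphi)$. Indeed, take a finite countermodel, make the other variables false, and identify equivalent worlds.

For $x\in M$, let $C(x)$ be the cluster of $x$, which is $\{x\}$ if $x$ is irreflexive. Let $U(x)$ be the set of worlds strictly above $x$. For finite $P\supseteq P(M)$, each $u\in M$ has a characteristic $P$-formula $\chi_u$ [7]. It holds at $u$, and any world of a transitive model that satisfies it agrees with $u$ on all $P$-formulas.

A formula $\theta$ is *secure at $x$* if $\theta^\circ$ holds at $x$ under every interpretation of its metavariables in $M$ that agrees on $U(x)$ with the formulas they replace.

**Lemma 3.** *There is $d\ge3$, depending only on $n$, with the following property. For every test model $M$, world $x$ and finite $P\supseteq P(M)$, there is a list $\Gamma_x^P$ of $P$-formulas such that:*

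1. *it contains $p$ or $\neg p$ for each $p\in P$;*
2. *all its members are secure at $x$;*
3. *$\Gamma_x^P,\psi\Rightarrow{}$ is valid for every $P$-formula $\psi$ that is false at $x$.*

*Proof.* Write $C=C(x)$ and $U=U(x)$, and put $\upsilon:=\bigvee_{u\in U}\chi_u$. Call $\upsilon$ and the $\chi_u$ with $u\in U$ *parameters*. We build the list from literals and parameters, with a nesting of connectives bounded in terms of $n$. We take $d$ above that bound.

The set $U$ is closed under successors, so the values of parameters on $U$ depend only on the values of metavariables on $U$. For (2), it is therefore enough that each member holds at $x$ whatever values the parameter occurrences take outside $U$. For (3), we show that a world satisfying the list agrees with $x$ on all $P$-formulas.

If $x$ is irreflexive, take the literals true at $x$, the formulas $\Diamond\chi_u$ for $u\in U$, and $\Box\upsilon$. All three properties are immediate.

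Let $x$ be reflexive. We first find a formula $\nu$ that is false throughout $U$, and true throughout $C$ regardless of the values of parameters outside $U$. If $U$ is empty, put $\nu:=\top$. Otherwise choose a minimal cluster $D$ in $U$ and a world $u\in D$. Every world of $U$ that sees $u$ then lies in $D$. Put

$$\nu:=\Diamond(\mu\wedge\Diamond\chi_u\wedge\Diamond\chi_{u'}),$$

where $\mu$ and $u'$ are chosen as follows.

- If $u$ does not see all of $U$, let $u'\in U$ be a world that it does not see, and put $\mu:=\top$.
- If $u$ sees all of $U$, put $u':=u$. Some $c\in C$ has a valuation that does not occur in $D$, since otherwise each world of $C$ would be bisimilar to a world of $D$. Let $\mu$ be a conjunction of at most $n$ literals that is true at $c$ and false throughout $D$.

In both cases no world of $U$ satisfies $\mu\wedge\Diamond\chi_u\wedge\Diamond\chi_{u'}$, while some world of $C$ does, with witnesses in $U$. So $\nu$ is as required.

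The worlds of $C$ have distinct valuations. For each $c\in C$, choose a conjunction $\lambda_c$ of fewer than $n$ literals that holds at $c$ and nowhere else in $C$. Let $\Theta$ consist of:

- (i) all disjunctions $\bigvee_{c\in C}\ell_c$, where each $\ell_c$ is a $P$-literal true at $c$;
- (ii) $\Diamond\chi_u$ for each $u\in U$;
- (iii) $\Diamond(\nu\wedge\lambda_c)$ for each $c\in C$.

The list $\Gamma_x^P$ consists of the literals true at $x$, together with $\theta$ and $\Box(\upsilon\vee\theta)$ for each $\theta\in\Theta$. Each $\theta\in\Theta$ holds throughout $C$ regardless of parameter values outside $U$, and $\upsilon$ holds throughout $U$. This gives (2).

Let $w$ satisfy $\Gamma_x^P$ in a transitive model. Call $w$, and those of its successors that falsify $\upsilon$, *new*. Every new world $v$ satisfies $\Theta$. By (i), it has the valuation of a unique $c(v)\in C$, and $c(w)=x$.

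Each successor of $v$ is new or is $P$-equivalent to a world of $U$. By (ii), every world of $U$ is represented among these successors. By (iii), for each $c\in C$ some successor $v'$ satisfies $\nu\wedge\lambda_c$. Since $\nu$ is false on $U$, the world $v'$ is new, and $c(v')=c$. By induction on formulas, every new $v$ agrees with $c(v)$ on all $P$-formulas. This gives (3). ∎

### 5.3 A calculus for bounded clusters

The calculus below is infinite and is not meant for practical use. Its purpose is to show that Theorem 3 cannot be improved. It first reads a formula symbol by symbol, and then checks a proposed countermodel, in the spirit of refutation systems [21].

**Theorem 4.** *Let $L$ be a normal extension of K4 with the finite model property. Then $L$ has a weakly terminating bounded calculus of ordinary sequents if and only if the clusters in its finite frames have bounded size.*

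*Proof.* Necessity follows from Theorem 3. For sufficiency, take $d$ from Lemma 3, and read antecedents as multisets.

*Three kinds of sequents.* Assign distinct integers, all at least $2$, to the words $\sigma$ over the symbols of the language and to the pairs $(M,x)$ of a test model and a world. Up to isomorphism there are countably many such pairs. Write $[\sigma]$ or $[M,x]$ for the succedent consisting of that many copies of $\bot$. Let $A_\sigma$ list the formulas $p\to p$ for the variables $p$ in $\sigma$.

- A *reading* sequent has the form $\neg\varphi,\ \top\vee\omega,\ A_\sigma\Rightarrow[\sigma]$. It is valid iff $\varphi\in L$.
- A *checking* sequent has the form $\Gamma\Rightarrow[M,x]$, where $\Gamma$ contains $p$ or $\neg p$ for each $p\in P(M)$.
- All other sequents are *plain*.

The kind of a sequent is determined by its skeleton. For $S=(\Gamma\Rightarrow\Delta)$, put $\varphi_S:=\bigwedge\Gamma\to\bigvee\Delta$, and let $S^*$ be the reading sequent

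$$\neg\varphi_S,\ \top\vee(\varphi_S\wedge\bot)\Rightarrow[\varepsilon],$$

where $\varepsilon$ is the empty word. Thus $S^*$ is valid iff $S$ is.

*The rules.* We take the axiom $z\Rightarrow z$. For each skeleton we also take the applicable rules below, with that skeleton as conclusion $S$.

- **(Start)** If $S$ is plain, the premise is $S^*$.
- **(Read)** Let $S$ be a reading sequent with $\omega=\psi\wedge\omega'$. The premise is the reading sequent with the same $\varphi$, in which the main symbol of $\psi$ is appended to $\sigma$. Its new $\omega$ is $\psi_1\wedge(\psi_2\wedge\omega')$, $\psi_1\wedge\omega'$ or $\omega'$, according as $\psi$ has two, one or no immediate subformulas $\psi_i$.
- **(Decide)** Let $S$ be a reading sequent in which $\omega$ is not a conjunction. If $\sigma$ is the Polish notation of a theorem $t$, the only premise is the plain sequent $t\Rightarrow\varphi$. Otherwise $S^*$ is a premise. If $\sigma$ denotes a non-theorem $t$, there is a second premise $\Gamma_x^P,\neg\varphi\Rightarrow[M,x]$. Here $P=\mathrm{Vars}(t)\supseteq P(M)$, and $t$ is false at $x$.
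- **(Check)** Let $S=(\Gamma\Rightarrow[M,x])$ be a checking sequent. Choose a formula $\theta$ of $\Gamma$, an interpretation $\alpha$ of its metavariables in $M$ that makes it false at $x$, and a finite $P\supseteq P(M)$. One premise is $S^*$. For each metavariable $z$ of $\theta$ and each $v\in C(x)\cup U(x)$, there is a further premise $\Gamma_v^P,z^{v}\Rightarrow[M,v]$. Here $z^v$ is $\neg z$ if $\alpha$ makes $z$ true at $v$, and $z$ otherwise.

Finally, we close the set of rules under (B2). This only affects (Check), where variables outside $P(M)$ may be replaced by $\bot$ in the lists $\Gamma_v^P$. These variables are false throughout $M$, so the members of the lists remain secure.

The calculus is bounded. It is sound, because each rule other than the axiom and the first case of (Decide) has a premise that is valid iff the conclusion is. Those two exceptions are clearly sound.

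Write $\omega$ as $\psi_1\wedge(\dots\wedge(\psi_k\wedge\omega_0))$, where $\omega_0$ is not a conjunction. The rule (Read) decreases the total size of $\psi_1,\dots,\psi_k$, so it cannot be iterated forever. Starting from $S^*$, it ends with $\sigma$ the Polish notation of $\varphi_S$.

*Completeness.* If $S$ is valid, then $S^*$ is derivable: (Read) and (Decide) reduce it to $\varphi_S\Rightarrow\varphi_S$. Hence valid plain sequents are derivable.

Next, let $\psi$ be a $P$-formula that is false at $v$. We show by induction on the height of $\psi$ that $\Gamma_v^P,\psi\Rightarrow[M,v]$ is derivable. This sequent is valid by Lemma 3. Apply (Check) to $\psi$, interpreting its metavariables by the formulas they replace. The first premise is derivable as just shown. The others have the same form as the conclusion, with false formulas of smaller height.

Now let $\Gamma\Rightarrow[M,x]$ be any valid checking sequent. Some member of $\Gamma$ is false at $x$. Apply (Check) to it in the same way, with $P$ containing all variables of the sequent. All premises are derivable by the previous two paragraphs.

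Finally, a valid reading sequent reduces by (Read) to a valid conclusion of (Decide). Each premise is then $S^*$ for a valid $S$, a valid plain sequent, or a valid checking sequent.

*Weak termination.* Call a checking sequent $\Gamma,\psi\Rightarrow[M,x]$ *faithful* if all members of $\Gamma$ are secure at $x$ and $\psi$ is true at $x$. We show that no faithful sequent has an $\infty$-derivation. We use lexicographic induction on $|U(x)|$ and the height of $\psi$.

Only (Check) applies to a faithful sequent. The chosen formula is true at $x$, while $\alpha$ makes its skeleton false there. So $\alpha$ gives some $z$ the wrong value at some $v\in C(x)\cup U(x)$. The premise for $z$ and $v$ is then faithful. If the chosen formula is in $\Gamma$, security lets us take $v\in U(x)$, and then $|U(v)|<|U(x)|$. If it is $\psi$, then $|U(v)|\le|U(x)|$ and the height decreases. In both cases the induction hypothesis applies.

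It follows that $S^*$ has no $\infty$-derivation when $S$ is invalid. Such a derivation would have to apply (Read) to the end and then (Decide), whose second premise is faithful.

So invalid plain and checking sequents have no $\infty$-derivation, since every applicable rule has $S^*$ as a premise. An invalid reading sequent leads in finitely many steps to an invalid conclusion of (Decide). This has as a premise either an invalid plain sequent or $S^*$ for an invalid $S$. Hence every sequent with an $\infty$-derivation is valid, and therefore derivable. ∎

## 6 Conclusion and future work

We have shown that the failure of termination in the standard calculi for KT, K4, S4 and S5 is a property of these logics. It cannot be repaired by other bounded rules, or by passing to hypersequents, nested sequents or labelled sequents. Within the modal cube, recursion on plain proof search is available exactly for K and KD. Above K4 it requires an axiom of Löb–Grzegorczyk type. This helps to explain why the transitive logics treated by Pitts' method in [3,6] satisfy such axioms.

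Theorem 4 is exact for weak termination and possibly infinite sets of rules. We do not know which logics with bounded clusters have a terminating calculus given by finitely many schemata. It would also be interesting to determine how much is gained by allowing fresh propositional variables.

Finally, the proofs here are on paper. Lemma 1 uses little about modal logic beyond substitution and replacement of equivalents. It is therefore a natural candidate for mechanisation, and for application to other families of logics.

## References

1. Akbar Tabatabai, A., Jalali, R.: Universal proof theory: semi-analytic rules and uniform interpolation. arXiv:1808.06258
2. Andrikonis, J.: Loop-free sequent calculus for modal logic K4. Liet. Mat. Rink. 50, 241–246 (2009)
3. Bílková, M.: Uniform interpolation and propositional quantifiers in modal logics. Studia Logica 85, 1–31 (2007)
4. Došen, K.: Models for stronger normal intuitionistic modal logics. Studia Logica 44, 39–70 (1985)
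5. Dyckhoff, R.: Contraction-free sequent calculi for intuitionistic logic. J. Symb. Log. 57, 795–807 (1992)
6. Férée, H., van der Giessen, I., van Gool, S., Shillito, I.: Mechanised uniform interpolation for modal logics K, GL, and iSL. In: IJCAR 2024. arXiv:2402.10494
7. Fine, K.: Logics containing K4, Part I. J. Symb. Log. 39, 31–42 (1974)
8. Fiorentini, C.: Terminating sequent calculi for proving and refuting formulas in S4. J. Log. Comput. 25 (2015)
9. Ghilardi, S., Zawadowski, M.: Undefinability of propositional quantifiers in the modal system S4. Studia Logica 55, 259–271 (1995)
10. van der Giessen, I., Jalali, R., Kuznets, R.: Interpolation in proof theory. arXiv:2602.16318
11. Goldblatt, R.: Modal logics that bound the circumference of transitive frames. arXiv:1905.11617
12. Heuerding, A., Seyfried, M., Zimmermann, H.: Efficient loop-check for backward proof search in some non-classical propositional logics. In: TABLEAUX 1996
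13. Hudelmaier, J.: A contraction-free sequent calculus for S4. In: Wansing, H. (ed.) Proof Theory of Modal Logic, pp. 3–15. Kluwer (1996)
14. Iemhoff, R.: Uniform interpolation and sequent calculi in modal logic. Arch. Math. Log. 58, 155–181 (2019)
15. Iemhoff, R.: Uniform interpolation and the existence of sequent calculi. Ann. Pure Appl. Log. 170(11) (2019)
16. Iemhoff, R., Jalali, R.: Universal proof theory, TACL 2022 lecture notes. arXiv:2305.10888
17. Kurahashi, T.: Uniform Lyndon interpolation property in propositional modal logics. Arch. Math. Log. 59 (2020). arXiv:1809.00943
18. Lellmann, B., Pattinson, D.: Correspondence between modal Hilbert axioms and sequent rules with an application to S5. In: TABLEAUX 2013
19. Pitts, A.M.: On an interpretation of second order quantification in first order intuitionistic propositional logic. J. Symb. Log. 57, 33–52 (1992)
20. Shamkanov, D.S.: Circular proofs for the Gödel–Löb provability logic. Math. Notes 96, 575–585 (2014)
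21. Skura, T.: Refutation systems in propositional logic. In: Handbook of Philosophical Logic, vol. 16. Springer (2011)
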